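\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\title{The semi-classical trace formula at an arbitrary non-degenerate critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contribution to the trace formula of a non-degenerate critical point, near a non-zero period of the linearized flow, with no restriction on the Hessian. We find the optimal bound for this contribution, which depends on the Jordan blocks of the linearized flow. We prove a complete asymptotic expansion when the principal symbol is analytic or of finite type, and we show that it can fail for smooth symbols. Under a transversality condition we compute the leading term for every Jordan type.
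\end{abstract}

\section{Introduction}

Consider a self-adjoint $h$-admissible operator $P_h$ on $\R^n$, with principal symbol $p$ and with discrete spectrum $\lambda_j(h)$ near an energy $E$. Trace formulae describe, as $h\to0$, the quantity
\begin{equation}
\gamma(E,h)=\sum_{|\lambda_j(h)-E|\le\varepsilon}\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big),\qquad \hat\varphi\in C_0^\infty(\R),
\end{equation}
by means of the closed orbits of the Hamilton flow $\Phi_t$ of $p$. For regular energies we refer to Gutzwiller \cite{GUT} and to Brummelhuis and Uribe \cite{BU}, and for degenerate closed orbits to Popov \cite{Po}.

Suppose that the level $E_c$ contains a non-degenerate critical point $z_0$. Small times were treated by Brummelhuis, Paul and Uribe \cite{BPU}. The non-zero periods $T$ of $d\Phi_t(z_0)$ were treated by Khuat-Duy \cite{KhD} for Schr\"odinger operators, and then by Camus \cite{Ca}, whose article is our starting point. Let $2d_T$ be the dimension of the space of fixed vectors of $d\Phi_T(z_0)$. When the Hessian is indefinite on this space, Camus finds a term of order $h^{-(1-2/k)(d_T-1)}$, where $k\ge3$ is the degree of a polynomial $R_k$ attached to the flow. He also obtains a finite expansion with error $\cO(|\log h|)$. Three assumptions are made: the Hessian is diagonal in symplectic coordinates (his hypothesis $(H_3)$); no closed orbit of energy $E_c$ near $z_0$ has a period near $T$ (his $(H_5)$); and $R_k$ satisfies a transversality condition. Later work, such as \cite{Ca2}, turned to degenerate critical points; see also the review in \cite{Ko}. We know of no result removing these assumptions.

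Our purpose is to find what holds without them. Let $\nu$ be the size of the smallest Jordan block of $d\Phi_T(z_0)$ for the eigenvalue $1$.
\begin{itemize}
\item The contribution of $(T,z_0)$ is always $\cO(h^{1/\nu-d_T})$. This is optimal for every Hessian, apart from the definite case, where the bound is $\cO(1)$.
\item It has a complete expansion if $p$ is analytic or of finite type. For smooth $p$ this can fail, even under $(H_3)$ and $(H_5)$.
\item Transversality alone gives the leading term, for every Jordan type. In the setting of \cite{Ca} it gives a complete series in $h^{1/k}$, without logarithms.
\end{itemize}

The first result needs estimates for oscillatory integrals in three variables which survive all smooth perturbations of the phase. Such stability is false for general phases \cite{Va}. We prove it for the phases at hand by an induction on rescalings, an idea which goes back to Duistermaat \cite{Du}, Colin de Verdi\`ere \cite{CdV} and Karpushkin \cite{Ka}. Related estimates for smooth phases in two variables are in \cite{IS,RSK}. The second result is reduced to the classical expansion theorem for analytic phases.

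\section{Hypotheses and main results}

We take $P_h$ in the class of \cite{Rob}, with sub-principal symbol $p^1$, and we put $\hat\varphi(t)=\int e^{-itx}\varphi(x)dx$. Our standing hypotheses are the following.\medskip

\noindent$(A_1)$ {\it The set $\{|p-E_c|\le\varepsilon_0\}$ is compact for some $\varepsilon_0>\varepsilon$.}

\noindent$(A_2)$ {\it $z_0$ is a non-degenerate critical point of $p$, and $p(z_0)=E_c$.}\medskip

Let $p_j$ be the Taylor term of degree $j$ of $p$ at $z_0$, and write $d\Phi_t(z_0)=e^{tA}$. With $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$ we have $\sigma(z,Az)=2p_2(z)$. We fix a period, that is, a number $T\ne0$ such that
\[
\F=\mathrm{Ker}(e^{TA}-\Id)\ne\{0\},\qquad \dim\F=2d_T .
\]
Let $\Theta\in C_0^\infty(]E_c-\varepsilon,E_c+\varepsilon[)$ equal $1$ near $E_c$, and let $\psi\in C_0^\infty(T^*\R^n)$ equal $1$ near $z_0$. As in \cite{Ca}, the contribution of $z_0$ is
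\[
\gamma_1(E,h)=\mathrm{Tr}\Big(\psi_h^w\,\varphi\Big(\frac{P_h-E}{h}\Big)\Theta(P_h)\Big).
\]
Throughout, $\psi$ and $\hat\varphi$ are supported in sufficiently small neighborhoods of $z_0$ and $T$, independent of $h$.

\begin{definition}
Let $V_T$, of dimension $2n_T$, be the generalized eigenspace of $e^{TA}$ for the eigenvalue $1$. On $V_T$ let $A=D+\cN$ be the Jordan decomposition, with $\cN$ nilpotent, and let $B=-TD^{-1}\cN$. For $\mu\ge1$ we put
\[
\F_\mu=\mathrm{Ker}\,B\cap\mathrm{Im}\,B^{\mu-1},\qquad
Q_\mu(u)=\tfrac12\sigma(u,Dv)\quad\text{for }u=B^{\mu-1}v\in\F_\mu .
\]
We denote by $\nu$ the smallest size of a Jordan block of $B$.
\end{definition}

Thus $e^{TD}=\Id$, $\F=\F_1=\F_\nu$, and $Q_1=p_2|_\F$ is the form called $Q_T$ in \cite{Ca}. By Lemma \ref{forms} below, $Q_\mu$ induces a non-degenerate form on $\F_\mu/\F_{\mu+1}$. In particular $Q_1=0$ if and only if $\nu\ge2$. We give each quotient the Lebesgue measure for which $|\det(2Q_\mu)|=1$. This defines a measure $du$ on each $\F_\mu$.

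\begin{theorem}\label{bound}
Assume $(A_1)$ and $(A_2)$. If $Q_1$ is definite on $\F$, then $\gamma_1(E_c,h)=\cO(1)$. In all other cases
\[
\gamma_1(E,h)=\cO(h^{\frac1\nu-d_T}),\quad\text{uniformly for $E$ near $E_c$.}
\]
This is optimal for each pair $(p_2,T)$ with $Q_1$ not definite: there are an operator with this $p_2$, and $\psi,\hat\varphi$ with arbitrarily small supports, for which $\gamma_1(E_c,h)$ is not $o(h^{1/\nu-d_T})$.
\end{theorem}

We say that $p$ is {\it of finite type} if, for some $c>0$ and some integer $M\ge1$,
\begin{equation}\label{FT}
|\Phi_t(z)-z|+|p(z)-E_c|\ge c|z-z_0|^M\quad\text{for $(t,z)$ near $(T,z_0)$.}
\end{equation}

\begin{theorem}\label{expansion}
Assume $(A_1)$ and $(A_2)$.

{\rm(a)} If $p$ is analytic near $z_0$, or of finite type, there is an integer $q\ge1$ such that
\begin{equation}\label{exp}
\gamma_1(E_c,h)\sim h^{-d_T}\sum_{j\ge0}\sum_{l=0}^{2d_T}c_{j,l}\,h^{j/q}(\log h)^l .
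\end{equation}

{\rm(b)} Every finite jet of $p$ at $z_0$, of order at least $2$, can be prolonged to a finite jet all of whose smooth representatives are of finite type.

{\rm(c)} There is an operator on $\R^2$ satisfying $(H_1)$ to $(H_5)$ of \cite{Ca}, with $T=2\pi$, such that both $\gamma(E_c,h)$ and $\gamma_1(E_c,h)$ are of the form
\[
\frac{\hat\varphi(T)+o(1)}{h\log\log(1/h)} .
\]
\end{theorem}

To compute the leading term, suppose that in some local symplectic coordinates centered at $z_0$, and for some $k\ge3$,
\begin{equation}\label{pk}
p=E_c+p_2+p_k+\cO(|z|^{k+1}).
\end{equation}
Put $R_k(u)=\int_0^Tp_k(e^{tA}u)\,dt$ for $u\in\F$. Our transversality condition is:\medskip

\noindent$(T_k)$ {\it For every $\mu$ and every $u\in\F_\mu\setminus\F_{\mu+1}$ with $Q_1(u)=R_k(u)=0$, the linear forms $dQ_\mu(u)$ and $dR_k(u)$ on $\F_\mu$ are independent.}

\begin{definition}
We define a number $\beta_T<d_T$ and a distribution $\omega_T$ on $\F$. If $Q_1$ takes both signs, then $\beta_T=1$ and $\omega_T=2\pi\delta(Q_1)$. If $\pm Q_1\ge0$ has rank $2d_1$, with $0\le d_1<d_T$, let $\mu_0$ be the smallest block size which is at least $2$. Then
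\[
\beta_T=d_1+\frac{1-d_1}{\mu_0},\qquad
\langle\omega_T,b\rangle=\int_\R\Big(\frac{2\pi i}{\pm s+i0}\Big)^{d_1}\Big(\int_{\F_{\mu_0}}e^{is^{\mu_0}Q_{\mu_0}(u)}b(u)\,du\Big)ds .
\]
\end{definition}

When $Q_1$ is zero or takes both signs, $\beta_T=1/\nu$ and $\mathrm{Re}\,\omega_T$ is a non-zero positive measure. Indeed, for $Q_1=0$ it equals $2\Gamma(1+\frac1\nu)\cos(\frac{\pi}{2\nu})|Q_\nu|^{-1/\nu}$.

\begin{theorem}\label{leading}
Assume $(A_1)$, $(A_2)$, (\ref{pk}) and $(T_k)$, with $Q_1$ not definite. Then $p$ is of finite type and, for some $\eta>0$,
\[
\gamma_1(E_c,h)=h^{-(1-\frac2k)(d_T-\beta_T)}\big(K_T\,\hat\varphi(T)e^{iTp^1(z_0)}+\cO(h^\eta)\big).
\]
Here, with a Maslov index $m_T\in\mathbb Z$,
\[
K_T=\frac{i^{m_T}C_T}{(2\pi)^{d_T+1}}\lim_{\epsilon\to0^+}\big\langle\omega_T,e^{iR_k-\epsilon|u|^2}\big\rangle,\qquad
C_T=\lim_{t\to T}\frac{|t-T|^{n_T}}{|\det(\Id-e^{tA})|^{1/2}} .
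\]
If moreover $A$ is semi-simple on $V_T$, then
\begin{equation}\label{nolog}
\gamma_1(E_c,h)\sim h^{-(1-\frac2k)(d_T-1)}\sum_{j\ge0}c_j\,h^{j/k}.
\end{equation}
\end{theorem}

\begin{corollary}\label{generic}
Suppose that $Q_1$ is zero or takes both signs, and that no three eigenvalues of $A$, repetitions allowed, have sum zero. For $(p_3,p_4)$ in an open dense set, Theorem \ref{leading} applies with $k=4$ and $K_T\neq0$. If $\hat\varphi(T)\ne0$, the exact order of $\gamma_1(E_c,h)$ is then $h^{(1/\nu-d_T)/2}$.
\end{corollary}

\begin{remark}\rm
Theorem \ref{leading} covers the situation of \cite[Theorem 4]{Ca}. There $A$ is semi-simple, $(T_k)$ is the condition imposed on $R_k$, and polar coordinates turn the limit in $K_T$ into
\[
\frac{2\pi}{k}\,\Gamma\Big(\frac{2d_T-2}{k}\Big)e^{i\pi\frac{d_T-1}{k}}\int_{\{Q_1=0\}\cap\mathbb S^{2d_T-1}}(R_k+i0)^{-\frac{2d_T-2}{k}}dL ,
\]
where $dL$ is the Liouville measure. Our sign conventions and constant prefactor differ from those printed in \cite{Ca}. Note that $(H_5)$ is now a conclusion.

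In \cite{Ca} the integer $k$ is read from $\Phi_T=e^{TA}+\cO(|z|^{k-1})$. This implies (\ref{pk}) in suitable coordinates. Indeed, if $p_j$, with $j<k$, is the first term after $p_2$, then $\int_0^Tp_j\circ e^{tA}dt=0$. Hence $g=T^{-1}\int_0^Tt\,p_j\circ e^{tA}dt$ is invariant under $e^{TA}$ and solves $H_{p_2}g=p_j$. The flow of $g$ removes $p_j$ and preserves the $(k-1)$-jet of $\Phi_T$.
\end{remark}

When $(T_k)$ fails, or when $K_T=0$, we do not identify the first non-zero term of (\ref{exp}).

\section{Representation of $\gamma_1$ by an oscillatory integral}

From now on $z_0=0$ and $E_c=0$. Conjugation by a microlocally unitary Fourier integral operator lets us use any local symplectic coordinates. It preserves $p^1(z_0)$, because $z_0$ is critical. Write $z=(x,\xi)$ and $\Phi_t(z)=(y,\eta)$. Choose linear coordinates such that $\{\xi=0\}$ is transverse to $e^{TA}\{x=0\}$. Then $\iota_t:z\mapsto(x,\eta)$ is a local diffeomorphism for $t$ near $T$. So the flow has a generating function $S(t,x,\eta)$, with
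\[
\partial_xS=\xi,\qquad\partial_\eta S=y,\qquad\partial_tS=p(z),\qquad S(t,0,0)=0 .
\]
Put $\Psi=S-x\cdot\eta$. The standard description of $e^{itP_h/h}\Theta(P_h)$ as a Fourier integral operator (\cite{Rob}; see also \cite[Sections 3 and 6.3]{Ca}) gives, uniformly in $E$,
\begin{equation}\label{osc}
\gamma_1(E,h)=\frac{1}{2\pi(2\pi h)^n}\int e^{\frac ih(\Psi-tE)}\hat\varphi(t)\,b(t,x,\eta,h)\,dt\,dx\,d\eta+\cO(h^\infty).
\end{equation}
The amplitude $b\sim\sum h^jb_j$ has small support in $(x,\eta)$. Up to a power of $i$,
\[
b_0=\psi(z)\,|\det d\iota_t(z)|^{-1/2}\exp\Big(i\int_0^tp^1(\Phi_{t'}(z))\,dt'\Big).
\]
We shall use the identity
\begin{equation}\label{dPsi}
d\Psi=p(z)\,dt+(\xi-\eta)\,dx+(y-x)\,d\eta ,
\end{equation}
and, when $p$ depends on a parameter $c$, the first variation of the action:
\begin{equation}\label{var}
\partial_c\Psi(t,x,\eta)=\int_0^t(\partial_cp)(\Phi_{t'}(z))\,dt' .
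\end{equation}

\section{Normal form of the phase}

\subsection{The quadratic part}

\begin{lemma}\label{forms}
$Q_\mu$ is well defined, its kernel is $\F_{\mu+1}$, and its two indices of inertia are even.
\end{lemma}
\pf The form $\sigma(v,Dv')$ is symmetric and non-degenerate on $V_T$, and $B$ is self-adjoint for it. Hence $\sigma(B^{\mu-1}v,Dv')$ is symmetric on $\mathrm{Ker}\,B^\mu$ and depends only on $B^{\mu-1}v$ and $B^{\mu-1}v'$. It vanishes for all $v'\in\mathrm{Ker}\,B^\mu$ exactly when $B^{\mu-1}v\in\mathrm{Im}\,B^\mu$. The compact group $\{e^{tD}\}$ preserves $Q_\mu$, so there are invariant maximal positive and negative subspaces. On each of them $D$ is invertible and skew-symmetric, so the dimension is even.\eop

Choose complements $\F_\mu=G_\mu\oplus\F_{\mu+1}$, write $u=\sum_{\mu\ge1} u_\mu$ for $u\in\F$, and set
\[
s=t-T,\qquad W_2(s,u)=\sum_{\mu\ge1}s^\mu Q_\mu(u_\mu).
\]
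Let $G_0$ be a complement of $\F$ in $\R^{2n}$, and let $H(t)$ be the Hessian of $\Psi(t,\cdot)$ at $0$.

\begin{lemma}\label{diag}
There is a linear change of variables, analytic in $s$ and equal to $\Id$ for $s=0$, which transforms $\frac12H(T+s)$ into $Q_0(u_0)+W_2(s,u)$, with $Q_0$ non-degenerate on $G_0$.
\end{lemma}
\pf By (\ref{dPsi}),
\begin{equation}\label{hess}
H(t)\big(d\iota_t(0)z,z'\big)=\sigma\big(z',(e^{tA}-\Id)z\big).
\end{equation}
Since $d\iota_T(0)$ is the identity on $\F$, the kernel of $H(T)$ is $\F$. On $V_T$ we have $e^{tA}=e^Y$, where $Y=\frac tTD(\tau-B)$ and $\tau=sT/t$. For $u\in G_\mu$, $\mu\geq1$, choose $v$, linearly in $u$, with $B^{\mu-1}v=u$. The vector $u(s)=\sum_{j<\mu}\tau^jB^{\mu-1-j}v$ satisfies $(\tau-B)u(s)=\tau^\mu v$. Therefore
\[
(e^{tA}-\Id)u(s)=s^\mu(Dv+v'')+\cO(s^{\mu+1}),\qquad v''\in\mathrm{Im}\,\cN ,
\]
and $v''$ is $\sigma$-orthogonal to $\F$.

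Make the change of variables which is $u\mapsto d\iota_t(0)u(s)$ on these $G_\mu$, and $\Id$ on $G_0$. By (\ref{hess}) and symmetry, the blocks of $H$ become
\[
H_{\mu\mu'}=\cO(s^{\max(\mu,\mu')}),\qquad H_{\mu\mu}=s^\mu(2Q_\mu+\cO(s)),\qquad\mu,\mu'\ge0 .
\]
Eliminate the off-diagonal blocks with the pivots $H_{00},H_{11},\dots$ in this order. The step with pivot $H_{\mu\mu}$ is an analytic substitution $\Id+\cO(s)$. For $\mu',\mu''>\mu$ it changes $H_{\mu'\mu''}$ by $\cO(s^{\mu'+\mu''-\mu})$, so the displayed properties persist. Finally, a matrix square root reduces $2Q_\mu+\cO(s)$ to $2Q_\mu$.\eop

\subsection{Reduction to the space of fixed vectors}

In the next statement $\psi$ need not equal $1$ near $z_0$.

\begin{proposition}\label{red}
There are a smooth real function $W$ and an amplitude $a\sim\sum h^ja_j$, supported near the origin of $\R\times\F$, such that
\[
\gamma_1(E,h)=\frac{e^{-iTE/h}}{(2\pi)^{d_T+1}h^{d_T}}\int e^{\frac ih(W(s,u)-sE)}a(s,u,h)\,ds\,du+\cO(h^\infty).
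\]

{\rm(i)} $W=W_2+\cO(|u|^3)$, and $W=W_2$ if $p=p_2$ near $0$. Under (\ref{pk}),
\[
W(s,ry)=r^2W_2(s,y)+r^k\tilde R(s,y,r),
\]
with $\tilde R$ smooth and $\tilde R(0,y,0)=R_k(y)$.

{\rm(ii)} The Taylor coefficients of $W$ in $u$ are analytic in $s$. If $p$ is analytic, so is $W$.

{\rm(iii)} There is a smooth family of embeddings $u\mapsto z(s,u)$ such that $\partial_sW=p(z(s,u))$. The fixed points of $\Phi_{T+s}$ near $0$ are the $z(s,u)$ with $\partial_uW=0$. Condition (\ref{FT}) is equivalent to $|dW|\ge c'|u|^M$ near the origin.

{\rm(iv)} $a_0=\hat\varphi(T+s)\psi(z(s,u))\,\tilde a(s,u)$, with $\tilde a(0,0)=i^{m_T}C_Te^{iTp^1(z_0)}$.
\end{proposition}
\pf In the coordinates of Lemma \ref{diag}, apply stationary phase in $u_0$ to (\ref{osc}). Let $u_0^*(s,u)$ be the critical point, $W$ the critical value, and $z(s,u)$ the corresponding initial point.

Assume (\ref{pk}), which always holds for $k=3$. Formula (\ref{var}), applied to $p_2+c(p-p_2)$, shows that $\Psi-Q_0-W_2$ vanishes to order $k$. It also shows that the term of degree $k$ is $R_k(u)$ when $s=0$ and $u_0=0$. Thus $u_0^*=\cO(|u|^{k-1})$, and (i) follows since $2k-2>k$.

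The Taylor coefficients of $\Phi_t$ at $0$ solve, recursively, linear differential equations with constant coefficients, so they are entire in $t$. Those of $W$ are obtained from them by formal inversion and composition. This, with the analytic implicit function theorem, gives (ii). Assertion (iii) follows from (\ref{dPsi}) and from $|d\Psi|\asymp|u_0-u_0^*|+|dW|$.

Normalize $du_0$ so that $du_0\,du=dx\,d\eta$ for $s=0$. By (\ref{hess}) and Lemma \ref{diag},
\[
\frac{|\det(e^{tA}-\Id)|}{|\det d\iota_t(0)|}=|\det H(t)|\sim|\det(2Q_0)|\,|s|^{2n_T}.
\]
So $|\det d\iota_T(0)\det(2Q_0)|^{-1/2}=C_T$. The signature of $Q_0$ is even, and (iv) follows.\eop

\subsection{The model integral}

\begin{lemma}\label{model}
Suppose that $Q_1$ is not definite. For $b\in C_0^\infty(\R\times\F)$,
\[
\lim_{\Lambda\to+\infty}\Lambda^{\beta_T}\int e^{i\Lambda W_2}b\,ds\,du=\langle\omega_T,b(0,\cdot)\rangle .
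\]
Hence $\omega_T$ is homogeneous of degree $-2\beta_T$. For $b$ supported in a fixed compact set, the integral is at most $C\Lambda^{-\beta_T}\|b\|_{C^{N_0}}$ for some $C,N_0$ and all $\Lambda>0$.
\end{lemma}
\pf If $Q_1$ takes both signs, its rank is at least $4$. Replace $s$ by $s/\Lambda$. The integral in $u_1$ is then $\cO((1+|s|)^{-2})$, uniformly in $\Lambda$, and dominated convergence applies.

In the other case replace $s$ by $\Lambda^{-1/\mu_0}s$, and put $u_1=\Lambda^{(1/\mu_0-1)/2}v$. The Jacobian is $\Lambda^{-\beta_T}$. The phase becomes $sQ_1(v)+s^{\mu_0}Q_{\mu_0}(u_{\mu_0})$, plus terms which are independent of $(v,u_{\mu_0})$ and tend to $0$. Split the integral by a smooth cut-off in $s$. For $|s|\le2$, integration in $s$ gives a uniform rapid decay in $v$. For $|s|\ge1$, apply Parseval's formula in $(v,u_{\mu_0})$. It gives convergence for fixed $s$ and the uniform bound $C|s|^{-\mu_0}$, because the $L^1$ norm of a Fourier transform is invariant under dilations. In both parts dominated convergence applies. We conclude with $\int e^{isQ_1(v)}dv=(2\pi i/(\pm s+i0))^{d_1}$.

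The last assertion follows from the Banach--Steinhaus theorem.\eop

\section{Stable estimates for oscillatory integrals}

\begin{definition}
A smooth real function $f$ is $\beta$-stable at $x_0$ if there are a ball $U$ centered at $x_0$ and an integer $N$ such that
\[
\Big|\int e^{i\lambda g}b\,dx\Big|\le N\lambda^{-\beta}\|b\|_{C^N}
\]
for all $\lambda>0$, all smooth real $g$ with $\|g-f\|_{C^N(U)}\le1/N$, and all smooth $b$ supported in $\{|x-x_0|\le1/N\}$.
\end{definition}

The choice of $U$ is immaterial, as one sees by cutting off $g-f$. Stability is an open condition on $f$. It is preserved by diffeomorphisms and by $f\mapsto cf+c'$, $c\ne0$. By the {\it order} of $f$ at $x_0$ we mean the order of vanishing of $f-f(x_0)$. We shall use four elementary facts.
\begin{itemize}
\item[(S1)] If the restriction of $f$ to a submanifold through $x_0$ is $\beta$-stable, so is $f$. This is Fubini's theorem.
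\item[(S2)] A function of order at most $\nu$ is $\frac1\nu$-stable, by van der Corput's lemma. A function of order $1$ is $\beta$-stable for all $\beta$.
\item[(S3)] If $f(x)$ is $\beta$-stable, then $f(x)\pm y^2$ is $(\beta+\frac12)$-stable. This is stationary phase in $y$, with parameters.
\item[(S4)] If a weighted homogeneous polynomial is $\beta$-stable at $0$, it remains so after adding terms of higher weight. Indeed a dilation makes these terms small.
\end{itemize}

\subsection{A rescaling lemma}

Give the variables weights $w_i>0$, and put $|w|=\sum w_i$. Let $\cG$ be the connected Lie group of maps $x_i\mapsto x_i+P_i(x)$, where $P_i$ is a polynomial whose monomials have weight $<w_i$. It contains the translations and preserves volume.

\begin{lemma}\label{resc}
Let $F$ be a weighted homogeneous polynomial of weight $1$, and $\beta>0$. Assume:

{\rm(i)} either $|w|>\beta$ and $F$ is $\beta$-stable at each $x\ne0$, or $|w|=\beta$ and $dF(x)\ne0$ for $x\neq0$;

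{\rm(ii)} if the monomials of a polynomial $L$ have weight $<1$, then $F+L$ is $\beta$-stable at $0$, unless $F+L=F\circ g+\mathrm{const}$ with $g\in\cG$.

\noindent Then $F$ is $\beta$-stable at $0$.
\end{lemma}
\pf By translation, (ii) holds at every point. Put $\delta_rx=(r^{w_i}x_i)$ and
\[
f^{(r)}=\frac{f\circ\delta_r-f(0)}r,\qquad\rho(f)=\max_{0<w\cdot\alpha<1}|\partial^\alpha f(0)|^{1/(1-w\cdot\alpha)} .
\]
Then $\rho(f^{(r)})=\rho(f)/r$. Let $|g|$ be the distance from $g$ to $\Id$ for a left-invariant Riemannian metric on $\cG$, and let $g^{[r]}=\delta_rg\delta_r^{-1}$. There is $\eta>0$ such that $|g^{[r]}|=\cO(r^{2\eta})$ as $r\to0$, for each $g$.

Suppose that the conclusion fails. Then there are $f_j\to F$ in $C^\infty$ near $0$, amplitudes $b_j$ whose supports shrink to $0$, and $\lambda_j>0$, such that for every $N$
\begin{equation}\label{contra}
\lambda_j^\beta\,\|b_j\|_{C^N}^{-1}\,\Big|\int e^{i\lambda_jf_j}b_j\,dx\Big|\longrightarrow\infty .
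\end{equation}
Let $g_j$ minimize $\rho(f_j\circ g)^\eta+|g|$ on a small compact neighborhood of $\Id$. As $\rho(f_j)\to0$, we have $g_j\to\Id$. Replace $f_j,b_j$ by $f_j\circ g_j,b_j\circ g_j$. The properties above are preserved, and now
\begin{equation}\label{min}
\rho_j^\eta\le\rho(f_j\circ g)^\eta+|g|\quad\text{for $g$ near $\Id$,}\qquad\text{where }\rho_j=\rho(f_j)\to0 .
\end{equation}

Fix a large $K$. By a smooth partition of unity adapted to $\delta_r$, split the integral into dyadic shells of scale $r\ge K\rho_j$ and a core of scale $K\rho_j$. There is no core if $\rho_j=0$.

On a shell, the Taylor terms of $f_j^{(r)}$ of weight $<1$ are small when $K$ is large. By Taylor's formula, the rest of $f_j^{(r)}$ tends to $F$ in $C^\infty$, uniformly in $r$. So (i) and compactness bound the contribution of the shell by $C\|b_j\|_{C^N}$ times
\[
r^{|w|}(\lambda_jr)^{-\beta},\quad\text{respectively}\quad r^\beta\min\big(1,(\lambda_jr)^{-\beta-1}\big).
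\]
In both cases the dyadic sum is $\cO(\lambda_j^{-\beta})$.

For the core, pass to a subsequence along which $f_j^{(\rho_j)}\to F+L$ in $C^\infty$ on compact sets. Here $L$ has lower weight and $\rho(F+L)=1$. Suppose that $(F+L)\circ g=F+\mathrm{const}$ for some $g\in\cG$. Then
\[
\rho(f_j\circ g^{[\rho_j]})=\rho_j\,\rho(f_j^{(\rho_j)}\circ g)=o(\rho_j),\qquad|g^{[\rho_j]}|=o(\rho_j^\eta),
\]
which contradicts (\ref{min}). Hence $F+L$ is $\beta$-stable everywhere. The core therefore contributes at most $C\rho_j^{|w|}(\lambda_j\rho_j)^{-\beta}\|b_j\|_{C^N}$. Since $|w|\ge\beta$, this contradicts (\ref{contra}).\eop

\subsection{Application to the model phases}

Below, $F+L$ always denotes a polynomial for which (ii) has to be checked. In particular $L$ is not constant, and it stays so after any substitution from $\cG$.

\begin{lemma}\label{order}
Let $\nu\ge2$. Let $f(t,v)$, $t\in\R$, $v\in\R^m$, have order $\nu+1$ at $0$, with $f(0)=0$. Suppose that its Taylor series contains $t^{\nu+1}$ and no monomial $t^\nu v_i$. Let $\kappa(f)$ be the infimum of $|\alpha|/(\nu+1-j)$ over its monomials $t^jv^\alpha$ with $j\le\nu$. If $\kappa(f)<2$, then $f$ is $\frac1\nu$-stable at $0$.
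\end{lemma}
\pf The number $\kappa=\kappa(f)$ can take only finitely many values in $[1,2[$, and we argue by induction on it. By (S1) we may restrict $v$ to a generic line. Take $w_t=1/(\nu+1)$ and $w_v=w_t/\kappa$, so that $|w|>3/(2\nu+2)\ge1/\nu$. By (S4) it suffices to treat
\[
F=ct^{\nu+1}+\sum_{j<\nu}c_jt^jv^{\kappa(\nu+1-j)},
\]
where $c\ne0$, only integer powers occur, and some $c_j\neq0$.

At a point where $F$ has order $>\nu$, the equation $\partial_t^\nu F=0$ gives $t=0$. The equations $\partial_vF=0$ and $\partial_t^jF=0$, $1\le j<\nu$, then give $v=0$. Thus (i) holds by (S2).

For (ii), we may assume by (S2) that $F+L$ has order $\nu+1$. This is impossible if $\kappa=1$, since then $\deg L\le\nu$. If $\kappa>1$, a substitution $t\mapsto t+bv$ belongs to $\cG$ and removes $t^\nu v$. The result contains a non-constant monomial of weight $<1$. Its invariant is therefore smaller than $\kappa$, and the induction hypothesis applies.\eop

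After a linear change of variables, Lemma \ref{order} shows that a function of order $\nu+1$ is $\frac1\nu$-stable in each of the following cases.
\begin{itemize}
\item[(S5)] Its initial form is not $\pm\ell^{\nu+1}$ with $\ell$ linear. Here $\kappa=1$.
\item[(S6)] Its initial form is $\pm\ell^{\nu+1}$, and its term of degree $\nu+2$ is not identically zero on $\mathrm{Ker}\,\ell$. Here $\kappa\le(\nu+2)/(\nu+1)$.
\end{itemize}

\begin{proposition}\label{stable}
Let $(t,z)\in\R\times\R^2$.

{\rm(a)} For $\nu\ge2$, the function $t^\nu|z|^2$ is $\frac1\nu$-stable at $0$.

{\rm(b)} For $M\ge2$ and $c\ne0$, the function $t|z|^2+ct^M$ is $1$-stable at $0$.
\end{proposition}
\pf (a) First take $F=t^\nu|z|^2+ct^{\nu+1}$ with $c\ne0$, $w_t=1/(\nu+1)$ and $w_z=w_t/2$. Then $|w|=2/(\nu+1)>1/\nu$, and $F$ has order at most $\nu$ away from $0$. If $F+L$ has order $\nu+1$, remove the monomials $t^\nu z_i$ by a substitution $t\mapsto t+b\cdot z$, which lies in $\cG$. A non-constant monomial of weight $<1$ remains, so $\kappa<2$. By Lemmas \ref{order} and \ref{resc}, $F$ is $\frac1\nu$-stable.

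Now take $F=t^\nu|z|^2$ with equal weights. Then $|w|=3/(\nu+2)>1/\nu$, and again $F$ has order at most $\nu$ away from $0$. If $F+L$ has order $>\nu$, then $L-L(0)$ is a non-zero form of degree $\nu+1$. If this form is $ct^{\nu+1}$, the previous paragraph applies. Otherwise (S5) or (S6) applies, since $\{t=0\}$ is the only plane on which $F$ vanishes. Lemma \ref{resc} gives (a).

(b) The function $|z|^4$ is $\frac12$-stable. Indeed $|w|=\frac12$, its only critical point is $0$, and (ii) follows from (S2), (S5) and (S6) with $\nu=2$. Completing the square in $t$ and using (S3), we obtain the case $M=2$.

For $M\ge3$ we use induction, with $F=t|z|^2+ct^M$, $w_t=1/M$ and $w_z=(M-1)/(2M)$. Then $|w|=1$, and $0$ is the only critical point of $F$. Since $w_z\ge\frac13$,
\[
F+L=\langle(t+C)z,z\rangle+2\langle b(t),z\rangle+g(t).
\]
Here $C$ is a symmetric matrix, $\deg b<(M+1)/2$, and $g$ has leading term $ct^M$. We may assume that $0$ is critical, so that $b(0)=0$. There are three cases.

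If $C$ has rank $2$, the Morse lemma in $z$ and (S3) give $1$-stability.

If $C$ has rank $1$, diagonalize it and complete one square. We get $\pm x^2+ty^2+2b_2(t)y+\tilde g(t)$. The part depending on $(t,y)$ either has order at most $2$, or has a cubic initial form which contains $ty^2$ but not $y^3$. Such a form is not a cube. We conclude by (S2) or (S5), and then (S3).

If $C=0$, the substitution $z\mapsto z-b(t)/t$ belongs to $\cG$. It gives $t|z|^2+\tilde g(t)$, where $\tilde g-ct^M$ is a non-constant polynomial of degree $<M$. So $\tilde g$ has order $<M$, and we conclude by induction and (S4).\eop

\section{Proofs of the theorems}

We write $I(h)=\int e^{iW/h}a\,ds\,du$.

\subsection{The optimal bound}

We prove Theorem \ref{bound}.\medskip

\noindent{\bf Upper bound.} If $Q_1$ is definite, then $|\partial_sW|\ge c|u|^2$ and $\partial_s^jW=\cO(|u|^2)$ for all $j$. The integral in $s$ is thus $\cO((1+|u|^2/h)^{-\infty})$, and $I(h)=\cO(h^{d_T})$.

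Suppose that $Q_1$ is not definite. By Lemma \ref{forms}, $G_\nu$ contains a plane $\Pi$ on which $Q_\nu=\pm|z|^2$. If $\nu\ge2$, the restriction of $W_2$ to $\R\times\Pi$ is $\pm s^\nu|z|^2$. If $\nu=1$, then $d_T\ge2$. So some $G_\mu$ contains a vector $e$ which is $Q_1$-orthogonal to $\Pi$ and has $Q_\mu(e)\ne0$. On the submanifold $\{(s,z+se):z\in\Pi\}$ we have
\[
W_2=\pm s|z|^2+Q_\mu(e)s^{\mu+2}.
\]
In both cases $W_2$ is $\frac1\nu$-stable at $0$, by Proposition \ref{stable} and (S1). Since $r^{-2}W(s,ru)\to W_2$ in $C^\infty$ as $r\to0$, the same is true of $W$. For small $E$, the phase $W-sE$ is a small perturbation of $W$. Proposition \ref{red} now gives the bound.\medskip

\noindent{\bf Optimality.} Any $\psi$ with small support is the difference of two cut-offs equal to $1$ near $z_0$. We may therefore use an arbitrary $\psi$, and so prescribe $a_0(0,\cdot)$. If $Q_1$ is zero or takes both signs, take $p=p_2$ near $0$. Lemma \ref{model} gives the result, since $\omega_T$ is homogeneous and non-zero.

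There remains the case where $Q_1$ is semi-definite, non-zero and degenerate, so that $\nu=1$. Say $Q_1\ge0$. Write $p_2=p_D+p_\cN+p'$, where $p_D$ and $p_\cN$ generate $D$ and $\cN$ on $V_T$, and $p'$ is a form on the symplectic complement. Take a Euclidean norm on $V_T$ which is invariant under $e^{tD}$. Near $0$ put
\[
\phi(v)=v-|v|^2\nabla p_D(v),\qquad p=p_D+p_\cN\circ\phi^{-1}+p' .
\]
(If $Q_1\le0$, change the sign in $\phi$.) The quadratic part of $p$ is $p_2$. The map $\phi$ commutes with $e^{tD}$, and $p_\cN$ vanishes to second order on $\F$. Hence $\Phi_t=e^{tD}$ on $\phi(\F)$, which is a manifold of fixed points of $\Phi_T$ of dimension $2d_T$.

By Proposition \ref{red}(iii), $W(0,\cdot)=0$. So $W=sg(s,u)$ and, up to a diffeomorphism, $g(0,\cdot)$ is the function
\[
p_D(\phi(u))=Q_1(u)-|u|^2|\nabla p_D(u)|^2+\cO(|u|^6).
\]
Take $e_1\in\F$ with $Q_1(e_1)=1$, and $e_2\in\F_2\setminus\{0\}$. At $u=\epsilon e_2+\epsilon^2xe_1$ this function equals $\epsilon^4(x^2-c+\cO(\epsilon))$, with $c>0$ and an error smooth in $x$. Thus $g(0,\cdot)$ has regular zeros arbitrarily near $0$. For $a$ supported near one of them, stationary phase in the coordinates $(s,g)$ gives
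\[
I(h)=2\pi h\,\big\langle\delta(g(0,\cdot)),a_0(0,\cdot)\big\rangle+\cO(h^2).
\]
The bracket is non-zero for a suitable $\psi$.\eop

\subsection{Existence of the expansion}

We prove parts (a) and (b) of Theorem \ref{expansion}. Part (c) is proved in Section 7. We use the following consequence of resolution of singularities \cite{Ma}, \cite[Chapters 6 and 7]{AGV}. If $f$ is real analytic near $0\in\R^m$ and $f(0)=0$, there are a neighborhood $U$ of $0$ and an integer $q$ such that, for all $b\in C_0^\infty(U)$,
\begin{equation}\label{hir}
\int e^{if/h}b\,dx\sim\sum_{j\ge0}\sum_{l<m}c_{j,l}(b)\,h^{j/q}(\log h)^l .
\end{equation}
Together with Proposition \ref{red}, this settles the analytic case.

If $p$ is of finite type, then $|dW|\ge c|u|^M$. Let $W^*$ be the Taylor polynomial of $W$ in $u$ of degree $3M$. It is analytic in $(s,u)$, and it satisfies the same type of lower bound near $0$. Put $\theta=1/(3M)$. For either phase, each integration by parts in the region $|u|\ge h^\theta$ gains $h^{1-2M\theta}=h^{1/3}$. So a smooth cut-off to $|u|\le2h^\theta$ can be inserted or removed at the cost of $\cO(h^\infty)$. On its support $(W-W^*)/h=\cO(h^\theta)$. Hence, for every $N$,
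\[
I(h)=\sum_{j<N}\frac{i^j}{j!\,h^j}\int e^{iW^*/h}(W-W^*)^ja\,ds\,du+\cO(h^{N\theta}),
\]
and the $j$-th term is $\cO(h^{j\theta})$. Applying (\ref{hir}) to the single phase $W^*$ proves (a).

For (b), let $p^0$ be the polynomial representing the jet. Consider $p^0+c|z|^{2N}$, where $2N$ exceeds the order of the jet, and let $\Psi_c$ be its phase. By (\ref{var}), $\partial_c\Psi_c\ne0$ for $z\ne0$. By Sard's theorem we can choose $c$ so that $0$ is a regular value of $\Psi_c$ on $\{z\ne0\}$. The gradient inequality of \L ojasiewicz \cite{Lo} shows that the analytic function $\Psi_c$ vanishes at all its critical points near $(T,0)$. Its critical set there is thus $\{z=0\}$. The distance inequality of \L ojasiewicz gives $|d\Psi_c|\ge c'|z|^M$, which is (\ref{FT}). Adding $\cO(|z|^{M+2})$ to the symbol changes the flow by $\cO(|z|^{M+1})$, and so preserves (\ref{FT}).\eop

\subsection{The leading term}

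We prove Theorem \ref{leading}. The main point is to integrate by parts without disturbing $W_2$.

\begin{lemma}\label{field}
Assume $(T_k)$. Let $y\in\F\setminus\{0\}$ with $Q_1(y)=0$. There is a polynomial vector field $X$ on $\R\times\F$ such that $XW_2\equiv0$ and $(XR_k)(0,y)\ne0$.
\end{lemma}
\pf Let $y\in\F_\mu\setminus\F_{\mu+1}$. For $e,e'\in\F_\mu$, the field
\[
X=s^{-\mu}\big((\partial_eW_2)\,\partial_{e'}-(\partial_{e'}W_2)\,\partial_e\big)
\]
is polynomial and annihilates $W_2$. It satisfies $(XR_k)(0,y)=(dQ_\mu\wedge dR_k)(y)(e,e')$. Suppose that this vanishes for all $e,e'$. Then $R_k(y)\neq0$ by $(T_k)$. Moreover $dR_k(y)$ is a multiple of $dQ_\mu(y)\ne0$ on $\F_\mu$, so it vanishes on $\F_{\mu+1}$. The field $X=\sum_{j}j\,u_j\cdot\partial_{u_j}-2s\partial_s$ annihilates $W_2$, and Euler's identity gives $(XR_k)(0,y)=\mu kR_k(y)\neq0$.\eop

Choose a radial $\chi\in C_0^\infty(\F\setminus\{0\})$ with $\int_0^\infty\chi(u/r)\,dr/r=1$ for $u\neq0$. We may treat each $a_j$ separately, so we take $a$ independent of $h$. Then
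\begin{gather}
I(h)=\int_0^\infty J(r^2/h,r^k/h,r)\,r^{2d_T-1}dr,\label{IJ}\\
J(\Lambda,\tau,r)=\int e^{i\Lambda W_2(s,y)+i\tau\tilde R(s,y,r)}a(s,ry)\chi(y)\,ds\,dy .\notag
\end{gather}
Here $s$ and $r$ are small. Cover $\mathrm{supp}\,\chi$ by finitely many open sets of two kinds. On those of the first kind $Q_1\neq0$, and $|\partial_s(W_2+r^{k-2}\tilde R)|\ge c$. On those of the second kind $|X\tilde R|\ge c$ for a field $X$ of Lemma \ref{field}. Applying $\partial_s$ or $X$ to $W(s,ry)$ gives $|dW|\ge c|u|^k$. So $p$ is of finite type.

Let $\tau=r^{k-2}\Lambda$. The sets of the first kind contribute $\cO((1+\Lambda)^{-\infty})$ to $J$. On the others, each integration by parts along $X$ gains $\tau^{-1}$. We then apply Lemma \ref{model}, with $e^{i\tau\tilde R}$ included in the amplitude. This costs only a fixed power of $1+\tau$. Therefore
\begin{equation}\label{Jb}
|J(\Lambda,\tau,r)|\le C_N\Lambda^{-\beta_T}(1+\tau)^{-N}\quad\text{for all }N .
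\end{equation}
Put $r=h^{1/k}\rho$ in (\ref{IJ}). Since $\beta_T<d_T$, Lemma \ref{model} and dominated convergence give
\begin{equation}\label{lim}
h^{-\beta_T-\frac2k(d_T-\beta_T)}I(h)\longrightarrow a(0,0)\int_0^\infty\big\langle\omega_T,e^{i\rho^kR_k}\chi\big\rangle\rho^{2(d_T-\beta_T)-1}d\rho .
\end{equation}
By the proof of (\ref{Jb}), the bracket decreases rapidly in $\rho$. This decay is uniform under small changes of $R_k$, and under multiplication of $\chi$ by functions bounded in $C^\infty$, such as $e^{-\epsilon\rho^2|y|^2}$. By homogeneity, the integral in (\ref{lim}) is thus $\lim_{\epsilon\to0^+}\langle\omega_T,e^{iR_k-\epsilon|u|^2}\rangle$. Proposition \ref{red}(iv) gives the value of $K_T$, and (\ref{exp}) turns the error $o(1)$ into $\cO(h^\eta)$.\medskip

\noindent{\bf The semi-simple case.} Now $W_2=sQ_1$. We choose coordinates with $2Q_1=|y_+|^2-|y_-|^2$, where $y_\pm$ have positive even dimensions, and we take $\chi$ radial in these coordinates. Stationary phase in $(s,Q_1)$ gives $\int e^{i\Lambda sQ_1}b\chi\,ds\,dy\sim\sum_{l\ge1}\Lambda^{-l}\mathcal L_l(b)$, where
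\[
\mathcal L_l(b)=\frac{2\pi i^{l-1}}{(l-1)!}\,\partial_s^{l-1}\partial_v^{l-1}\int\delta(Q_1(y)-v)\,b(s,y)\chi(y)\,dy\,\Big|_{s=v=0}.
\]
Let $b_{j,m}$ be the coefficient of $\tau^jr^m$ in the Taylor series of $e^{i\tau\tilde R}a(s,ry)$. It is a homogeneous polynomial of degree $kj+m$ in $y$. We claim that
\begin{equation}\label{van}
\mathcal L_l(b_{j,m})=0\quad\text{if}\quad e(j,l,m):=2d_T+kj+m-2l=0 .
\end{equation}
Indeed, integrate over the spheres in $y_+$ and $y_-$, and put $Y_\pm=|y_\pm|^2$. Because the dimensions are even, $b_{j,m}\,dy$ becomes a polynomial of degree $l-2$ in $(Y_+,Y_-)$, times $dY_+dY_-$. The function $\chi$ depends only on $Y_++Y_-$ and vanishes near $0$. For small $v$, the integral over $\{Y_+-Y_-=2v\}$ is therefore a polynomial in $v$ of degree at most $l-2$. This proves (\ref{van}).

Fix an irrational $\theta\in\,]\frac1k,\frac12[$, and split (\ref{IJ}) at $r=h^\theta$.

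For $r\le h^\theta$, both $\tau$ and $r$ are bounded by a positive power of $h$. Taylor's formula in $(\tau,r)$ expresses this part, up to any power of $h$, as a finite sum of terms
\[
h^{d_T-j+\frac{kj+m}2}\int_0^{h^{\theta-1/2}}\Big(\int e^{i\rho^2sQ_1}b_{j,m}\chi\,ds\,dy\Big)\rho^{2d_T+kj+m-1}d\rho .
\]
By parity, only even values of $kj+m$ contribute. The integral in $\rho$ expands into a constant and powers $h^{(\theta-1/2)e(j,l,m)}$ with $e(j,l,m)\ne0$. By (\ref{van}) no logarithm occurs.

For $r\ge h^\theta$, we have $\Lambda\ge h^{2\theta-1}$. The integrations by parts which gave (\ref{Jb}) also give, for all $N$,
\[
J=\sum_{l<N}\Lambda^{-l}J_l(\tau,r)+\cO(\Lambda^{-N}),\qquad J_l=\mathcal L_l\big(e^{i\tau\tilde R}a(s,ry)\big).
\]
They show too that all $r$-derivatives of $J_l$ decrease rapidly in $\tau$. Let $J_{l,m}(\tau)$ be the Taylor coefficients of $J_l$ in $r$. Since $r^N(1+\tau)^{-N/k}\le h^{N/k}$, this part is, up to any power of $h$, a finite sum of terms
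\[
h^{l+\frac{2d_T-2l+m}k}\int_{h^{\theta-1/k}}^\infty J_{l,m}(\rho^k)\,\rho^{2d_T-2l+m-1}d\rho .
\]
The Taylor coefficients of $J_{l,m}$ at $0$ are the $\mathcal L_l(b_{j,m})$. By (\ref{van}), the integral expands into a constant and powers $h^{(\theta-1/k)e(j,l,m)}$ with $e(j,l,m)\ne0$.

So $I(h)$ has an expansion in pure powers of $h$, whose exponents are irrational or lie in $\frac1k\mathbb Z$. By (\ref{exp}), the irrational powers cancel. With (\ref{lim}), this proves (\ref{nolog}).\eop

\noindent{\bf Proof of Corollary \ref{generic}.} The operator $H_{p_2}$ is invertible on cubic forms. One step of the Birkhoff normalization therefore gives (\ref{pk}) with $k=4$, and adds to $p_4$ a polynomial function of $p_3$. Take a Euclidean norm on $\F$ invariant under $e^{tD}$. By varying $p_4$ we can replace $R_4$ by $R_4+c|u|^4$.

Condition $(T_4)$ is open. To see this, consider unit vectors $y_j\in\F_\mu\setminus\F_{\mu+1}$ at which it fails for polynomials tending to $R_4$, and let $y_j\to y$. If $y\notin\F_{\mu+1}$, it fails at $y$ by continuity. If $y\in\F_{\mu+1}$, the differentials at $y_j$ vanish on $\F_{\mu+1}$. So does $dR_4(y)$, and the condition fails again.

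If $(T_4)$ fails for $R_4+c|u|^4$, Euler's identity shows that $-c$ is a critical value of $R_4/|u|^4$, either on some $\F_\mu\setminus\F_{\mu+1}$ or on its hypersurface $\{Q_\mu=0\}$. By Sard's theorem, $(T_4)$ is dense.

By the uniformity noted after (\ref{lim}), $K_T$ is continuous where $(T_4)$ holds. As a function of $c$ it extends holomorphically to $\mathrm{Im}\,c>0$, continuously up to these real points. As $y\to+\infty$,
\[
y^{(d_T-\beta_T)/2}\big\langle\omega_T,e^{iR_4-y|u|^4}\big\rangle\longrightarrow\big\langle\omega_T,e^{-|u|^4}\big\rangle ,
\]
and the limit has positive real part. By the reflection principle, $K_T$ cannot vanish on an interval of such real $c$.\eop

\section{Examples}

We put $I_j=\frac12(x_j^2+\xi_j^2)$ and denote by $\hat I_j$ its Weyl quantization.\medskip

\noindent{\bf A Jordan block.} For an even $k\ge4$, consider the magnetic Schr\"odinger operator on $\R^2$ with Weyl symbol
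\[
p=\tfrac12|\xi|^2+x_1\xi_2-x_2\xi_1+|x|^k .
\]
Its linearization is that of the Hamiltonian Hopf bifurcation, which $(H_3)$ excludes. Let $T$ be a positive multiple of $2\pi$. Then $\F=\{\xi=0\}$, $d_T=1$, $\nu=2$, and
\[
Q_2=-\frac{|x|^2}{2T},\qquad du=\frac{dx}T,\qquad R_k=T|x|^k,\qquad C_T=1 .
\]
Theorem \ref{leading} gives a term of order $h^{\frac1k-\frac12}$, with $|K_T|=(2\pi)^{-\frac12}\Gamma(1+\frac1k)T^{-\frac12-\frac1k}$.\medskip

\noindent{\bf A resonance without transversality.} Let $p_2=I_1-2I_2+5I_3$ and $T=2\pi$. With $\zeta_j=x_j+i\xi_j$, every $p_3$ gives $R_3=\mathrm{Re}(c\,\zeta_1^2\zeta_2)$, and generically $c\neq0$. This polynomial vanishes to second order on $\{\zeta_1=0\}$, which meets the cone $\{p_2=0\}$ outside the origin. So \cite[Theorem 4]{Ca} applies to no such symbol. Theorem \ref{bound} applies to all of them, and (\ref{exp}) holds for all those which are analytic or of finite type.\medskip

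\noindent{\bf A trace without expansion.} We prove Theorem \ref{expansion}(c). Choose $f\in C^\infty(\R)$ which vanishes for $u\le0$, equals $\exp(-e^{1/u})$ for small $u>0$, equals $u^2$ for large $u$, and has $f''>0$ on $]0,\infty[$. By the functional calculus \cite{Rob},
\[
P_h=\hat I_1-\hat I_2+f(\hat I_2)
\]
is $h$-admissible. Its principal symbol $I_1-I_2+f(I_2)$ tends to $+\infty$. On $[0,\infty[$ the function $u-f(u)$ has exactly two zeros $0$ and $u^*$, both simple. Hence the origin is the only critical point of energy $0$, and its Hessian is diagonal. At nearby points of this level we have $I_1,I_2>0$, and the frequencies are $1$ and $f'(I_2)-1$. Since $f'(I_2)$ is small and positive, $(H_5)$ holds for every period.

The eigenvalues are $h(j+x_l)$, $j,l\ge0$, where $u_l=h(l+\frac12)$ and $x_l=f(u_l)/h-l$. For $u_l\le u^*$, extend the sum over $j$ to $\mathbb Z$. For $u_l>u^*$, discard it. Each error is $\cO((1+|x_l|)^{-2})$. The total error is $\cO(1)$, because the two zeros are simple. Poisson's formula then gives
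\[
\gamma(0,h)=\hat\varphi(2\pi)\sum_{u_l\le u^*}e^{2\pi if(u_l)/h}+\cO(1).
\]
Let $L=\log\log(1/h)$. Define $v_1<v_2$ by $f(v_1)=h^2$ and $f(v_2)=h^{1/2}$. Both numbers are $L^{-1}+\cO(L^{-2})$. Fix $0<v_3<1$ with $f'(v_3)\le\frac12$, and split the sum into four parts.
\begin{itemize}
\item The terms with $u_l\le v_1$ equal $1+\cO(h)$, and their sum is $v_1/h+\cO(1)$.
\item There are $\cO(h^{-1}L^{-2})$ terms with $v_1<u_l\le v_2$.
\item On $[v_2,v_3]$, $f'$ is monotone with values in $[h^{1/2},\frac12]$. The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} bounds the sum by $C/\min f'=\cO(h^{-1/2})$.
\item On $[v_3,u^*]$, the phase has a second derivative in $l$ comparable to $h$. The second derivative test \cite[Theorem 2.2]{GK} gives $\cO(h^{-1}h^{1/2}+h^{-1/2})$.
\end{itemize}
This proves the formula for $\gamma$. It holds for $\gamma_1$ too. Indeed, $\gamma-\gamma_1$ only involves the closed orbits of energy $0$ away from the origin. Along each of them $\mathrm{Ker}(d\Phi_t-\Id)$ has dimension at most $3$, since $f''>0$, and the Hessian of the phase in $(t,z)$ has rank at least $3$. To check the rank, use the variables $(I_2,x_1,\xi_1,t)$. If $t\ne2\pi$, then $I_1=0$ and the Hessian is non-degenerate in $(I_2,x_1,\xi_1)$. If $t=2\pi$ and $I_1>0$, it is non-degenerate in $(t,I_1,I_2)$. We exclude the case $t=2\pi$, $I_1=0$ by choosing $f$ with $f'(u^*)\notin\mathbb Z$. Stationary phase in these three variables gives $\gamma-\gamma_1=\cO(h^{-2}h^{3/2})=\cO(h^{-1/2})$.\eop

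\end{document}
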